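# A short proof of bounded acyclicity for permutational wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogliolo proved that vanishing of bounded cohomology with semi-separable coefficients, up to a given degree, passes from a countable group $A$ to the wreath products $\Gamma\wr_X A$ in which $A$ acts on the countable set $X$ with infinite orbits. We give a short proof, consisting of one explicit homotopy and an induction on the degree. It uses no amenable actions, relatively injective modules, spectral sequences or acyclic resolutions, and it quotes no result about bounded cohomology.

## 1. Introduction

All groups are discrete and all Banach spaces are real. A *coefficient $G$-module* is the dual $E$ of a separable Banach space $E_*$ on which $G$ acts by linear isometries; $E$ carries the dual action. A linear map between coefficient modules is *adjoint* if it is the adjoint of a bounded map between the preduals. Following Monod [Mo10], we call $E$ *semi-separable* if it has an injective adjoint $G$-map into a norm-separable coefficient $G$-module.

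Let $1\le n\le\infty$. A group $G$ is *$\mathfrak X^{\rm ssep}$-boundedly $n$-acyclic* if $H^k_b(G;E)=0$ for all integers $1\le k\le n$ and all semi-separable coefficient $G$-modules $E$.

For a group $\Gamma$ and an $A$-set $X$, the restricted permutational wreath product is
$$\Gamma\wr_XA=\Big(\bigoplus_X\Gamma\Big)\rtimes A .$$

### Previous results

Vaes and Wahl [VW, Remark 8.2] observed that the bounded cohomology of a countable regular wreath product $\Gamma\wr A$, with $A$ infinite and amenable, vanishes in positive degrees for semi-separable coefficients. Monod [Mo22] proved vanishing for $\Gamma\wr\mathbb Z$ with $\Gamma$ arbitrary, and deduced that Thompson's group $F$ is boundedly acyclic. The permutational case, with $A$ amenable and separable coefficients, is in [Mo22, §4.2] and [CFLM, Corollary 3.4]. Bogliolo removed the amenability assumption.

**Theorem A** (Bogliolo [Bo, Theorem 1]). *Let $A$ be a countable $\mathfrak X^{\rm ssep}$-boundedly $n$-acyclic group, and let $X$ be a countable $A$-set all of whose orbits are infinite. Then $\Gamma\wr_XA$ is $\mathfrak X^{\rm ssep}$-boundedly $n$-acyclic for every group $\Gamma$.*

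To my knowledge, the proof in [Bo] is the only one in the literature. It works with the Bernoulli space $Y=\Gamma^X$ and combines the following results:

1. the Zimmer amenability of the action of $\bigoplus_X\Gamma$ on $Y$;
2. the Burger–Monod theorem that amenable actions give relatively injective modules [BM];
3. the Hochschild–Serre spectral sequence in bounded cohomology [Mo01];
4. the computation of bounded cohomology by boundedly acyclic resolutions [MR];
5. the ergodicity, with semi-separable coefficients, of all the powers $Y^k$;
6. the semi-separability of $L^\infty$-modules over measure-preserving actions [Mo10, Lemma 3.13].

For uncountable $\Gamma$ it refers to the technique of [Mo22, Proposition 12].

### What is new

The contribution of this note is a simpler proof of Theorem A. Items 1–3 are replaced by an explicit formula (Lemma 2). Items 4 and 5 are replaced by an induction on the degree, which starts from the zero–one law on $Y$ alone. That law, item 6 and the uncountable case are each proved directly in a few lines.

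The induction works because we prove a stronger statement, in which semi-separability is required only for the action of $A$.

**Theorem B.** *Let $A$ be an $\mathfrak X^{\rm ssep}$-boundedly $n$-acyclic group, let $X$ be an $A$-set all of whose orbits are countably infinite, and let $\Gamma$ be any group. Put $G=\Gamma\wr_XA$. If $E$ is a coefficient $G$-module that is semi-separable as an $A$-module, then $H_b^k(G;E)=0$ for $1\le k\le n$.*

A semi-separable $G$-module is semi-separable as an $A$-module, so Theorem B contains Theorem A. Call a module $E$ as in Theorem B *admissible*. We embed $E$ in a module $M$ in which its cocycles become coboundaries. The quotient $M/E$ is again admissible and has no nonzero invariant vectors, so we can descend one degree at a time.

**Credit.** The space $Y$ comes from [VW] and [Mo22]. The idea of applying the hypothesis on $A$ to the module $M^H$ below is Bogliolo's, and the semi-separability of $M$ is due to Monod. The prism homotopy, dimension shifting and the zero–one law are classical. The compactness argument in §3.4 is of the kind used for directed unions in [FLM, Proposition 4.13].

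## 2. Conventions

For a Banach space $V$ with an isometric $G$-action, let $C^k(G;V)$ be the space of bounded maps $c\colon G^{k+1}\to V$ satisfying $c(tg_0,\dots,tg_k)=t\,c(g_0,\dots,g_k)$ for all $t\in G$. It carries the supremum norm. By definition, $H_b^*(G;V)$ is the cohomology of $C^*(G;V)$ for the differential
$$\delta c(g_0,\dots,g_{k+1})=\sum_{l=0}^{k+1}(-1)^l c(g_0,\dots,\widehat{g_l},\dots,g_{k+1}).$$

Besides basic measure theory and weak-\* compactness, we use only three textbook descriptions of dual spaces. In them, $Y$ is a standard probability space.

**(D1)** If $N$ is a weak-\* closed submodule of a coefficient module $M$, then $N$ and $M/N$ are coefficient modules, with preduals $M_*/{}^\perp N$ and ${}^\perp N$ [Ru, Theorems 4.7 and 4.9]. Hence an adjoint map on $M$ restricts to an adjoint map on $N$. If it vanishes on $N$, it induces an adjoint map on $M/N$.

**(D2)** If $E$ has a separable predual $E_*$, then the dual of the separable space $L^1(Y;E_*)$ is $L^\infty_{w*}(Y;E)$. This is the space of bounded weak-\* measurable maps $Y\to E$, modulo equality almost everywhere [Mo01, Corollary 2.3.2].

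**(D3)** If $U$ is a norm-separable dual space, then weak-\* measurable maps $Y\to U$ are strongly measurable. The Bochner space $L^2(Y;U)$ is separable and is the dual of $L^2(Y;U_*)$ [DU, §II.1, Theorems III.3.1 and IV.1.1].

## 3. Proof of Theorem B

Until §3.4, assume that $\Gamma$ and $X$ are countable. Write $H=\bigoplus_X\Gamma$, so that $G=H\rtimes A$.

Choose a probability measure on $\Gamma$ that gives every point positive mass, and let $\nu$ be the product measure on $Y=\Gamma^X$. The group $G$ acts on $Y$ by
$$(hy)_x=h_xy_x,\qquad (ay)_x=y_{a^{-1}x}\qquad(h\in H,\ a\in A).$$
The subgroup $A$ preserves $\nu$. Each $h\in H$ changes only finitely many coordinates, so it preserves null sets.

For an admissible module $E$, put
$$M=L^\infty_{w*}(Y;E),\qquad (gf)(y)=g\,f(g^{-1}y).$$
This is a coefficient $G$-module by (D2). The action on the predual is given by the same formula, multiplied by the density $d(g_*\nu)/d\nu$. We identify $E$ with the submodule of constant functions in $M$.

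### 3.1. The quotient $M/E$

**Lemma 1.** *The $A$-module $M^H$ is semi-separable, the $G$-module $M/E$ is admissible, and $(M/E)^A=0$.*

*Proof.* Let $\iota\colon E\to U$ be an injective $A$-map into a separable coefficient $A$-module, adjoint to a map $\iota_*\colon U_*\to E_*$. Since $A$ preserves $\nu$, (D3) shows that $W=L^2(Y;U)$ is a separable coefficient $A$-module, with $(a\varphi)(y)=a\,\varphi(a^{-1}y)$. Define $A$-maps $j,J\colon M\to W$ by
$$jf=\iota\circ f,\qquad Jf=jf-\int jf\,d\nu .$$
They are the adjoints of the maps $L^2(Y;U_*)\to L^1(Y;E_*)$ given by $\xi\mapsto\iota_*\circ\xi$ and $\xi\mapsto\iota_*\circ(\xi-\int\xi\,d\nu)$.

Since $\iota$ is injective, $j$ is injective and $\ker J=E$. The submodules $M^H$ and $\ker J$ are weak-\* closed. By (D1), we obtain injective adjoint $A$-maps $M^H\to W$ and $M/E\to W$. This proves the first two assertions.

For the third, it suffices to show that an $A$-invariant $\varphi\in W$ with $\int\varphi\,d\nu=0$ is zero. For $x\in X$, let $P_x\colon W\to W$ be the contraction that integrates out the coordinate $y_x$. It satisfies $aP_x=P_{ax}a$.

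Given $\varepsilon>0$, choose $\psi\in W$ with $\|\varphi-\psi\|<\varepsilon$ that depends only on the coordinates in a finite set $F$. For any $x\in X$ there is $a\in A$ with $ax\notin F$, because the orbit of $x$ is infinite. Then $P_{ax}\psi=\psi$, and so
$$\|\varphi-P_x\varphi\|=\|\varphi-P_{ax}\varphi\|<2\varepsilon .$$
As $\varepsilon$ is arbitrary, $P_x\varphi=\varphi$ for every $x$. Applying $\prod_{x\in F}P_x$ to $\varphi-\psi$ now shows that $\varphi$ is within $\varepsilon$ of a constant. This holds for every $\varepsilon$, so $\varphi$ is constant, and hence zero. ∎

### 3.2. The homotopy

**Lemma 2.** *For $1\le k\le n$, every cocycle $c\in C^k(G;E)$ equals $\delta b$ for some $b\in C^{k-1}(G;M)$.*

*Proof.* Choose finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $X$. For $y\in Y$, let $[y]_m\in H$ be the element that agrees with $y$ on $F_m$ and is trivial elsewhere. Define
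$$s_m(g,y)=g\,[g^{-1}y]_m\in G\qquad(g\in G,\ y\in Y).$$
Then
$$s_m(tg,ty)=t\,s_m(g,y)\quad\text{for } t\in G, \tag{1}$$
$$s_m(gh,y)=s_m(g,y)\quad\text{for } h\in H \text{ supported in } F_m. \tag{2}$$
The first identity is immediate. The second holds because $[h^{-1}z]_m=h^{-1}[z]_m$ for such $h$ and all $z\in Y$.

Writing $g'$ for $s_m(g,y)$, put
$$
\begin{aligned}
c_m(g_0,\dots,g_k)(y)&=c(g_0',\dots,g_k'),\\
b_m(g_0,\dots,g_{k-1})(y)&=\sum_{i=0}^{k-1}(-1)^i\,c(g_0,\dots,g_i,g_i',\dots,g_{k-1}').
\end{aligned}
$$
These functions of $y$ depend on finitely many coordinates, so they are measurable. They are bounded by $\|c\|$ and $k\|c\|$ respectively. By (1), we have $c_m\in C^k(G;M)$ and $b_m\in C^{k-1}(G;M)$.

They satisfy the usual prism identity
$$\delta b_m=c_m-c. \tag{3}$$
To check it, fix $y$ and expand
$$0=\sum_{i=0}^k(-1)^i\,\delta c(g_0,\dots,g_i,g_i',\dots,g_k').$$
The terms that omit $g_i$ or $g_i'$ from the $i$-th summand telescope to $c(g_0',\dots,g_k')-c(g_0,\dots,g_k)$. For each $l$, the remaining terms that omit $g_l$ or $g_l'$ add up to $-(-1)^l\,b_m(g_0,\dots,\widehat{g_l},\dots,g_k)(y)$. This proves (3).

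Fix a nonprincipal ultrafilter on $\mathbb N$. For each tuple of group elements, take the weak-\* limits in $M$ of the values of $c_m$ and $b_m$ along it. Since $G$ acts by weak-\* continuous maps, we obtain $c_\infty\in C^k(G;M)$ and $b_\infty\in C^{k-1}(G;M)$ with
$$c_\infty=c+\delta b_\infty .$$

Every $h\in H$ is supported in $F_m$ for all large $m$. So (2) shows that $c_\infty(g_0,\dots,g_k)$ depends only on the cosets $g_iH\in G/H=A$. As $H$ is normal, it follows that
$$h\,c_\infty(g_0,\dots,g_k)=c_\infty(hg_0,\dots,hg_k)=c_\infty(g_0,\dots,g_k)\qquad(h\in H).$$
Thus $c_\infty$ is the pullback, along $G\to A$, of a cocycle in $C^k(A;M^H)$.

By Lemma 1 and the hypothesis on $A$, that cocycle is a coboundary. Pulling back a primitive gives $u\in C^{k-1}(G;M)$ with $\delta u=c_\infty$. Take $b=u-b_\infty$. ∎

### 3.3. The induction

We show by induction on $k$, for $1\le k\le n$, that $H^k_b(G;E)=0$ for all admissible $E$.

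Let $c\in C^k(G;E)$ be a cocycle, and write $c=\delta b$ as in Lemma 2. The image $\bar b\in C^{k-1}(G;M/E)$ of $b$ is a cocycle, since $\delta b$ takes values in $E$.

If $k=1$, then $\bar b$ is a constant map whose value is $G$-invariant. By Lemma 1, $\bar b=0$. Hence $b$ takes values in $E$, as required.

If $k\ge2$, the induction hypothesis applies to $M/E$, which is admissible by Lemma 1. So $\bar b=\delta\bar v$ for some $\bar v\in C^{k-2}(G;M/E)$. Lift each value $\bar v(1,g_1,\dots,g_{k-2})$ to an element of $M$ of norm at most $\|\bar v\|+1$, and extend by equivariance to a lift $v\in C^{k-2}(G;M)$. Then $b-\delta v$ takes values in $E$, and $\delta(b-\delta v)=c$.

This proves Theorem B when $\Gamma$ and $X$ are countable.

### 3.4. The uncountable case

Let $\mathcal K$ be the family of subgroups $\Lambda\wr_ZA\le G$, where $\Lambda\le\Gamma$ is countable and $Z\subseteq X$ is countable and $A$-invariant. The union of $\mathcal K$ is $G$, and any countably many members of $\mathcal K$ lie in a single member.

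Let $E$ be admissible and let $c\in C^k(G;E)$ be a cocycle, with $1\le k\le n$. For $K\in\mathcal K$ put
$$r(K)=\inf\{\|b\| : b\in C^{k-1}(K;E),\ \delta b=c|_{K^{k+1}}\}.$$
This is finite by the countable case, and it is nondecreasing in $K$. It is therefore bounded on $\mathcal K$: if $r(K_m)\to\infty$, a member containing all the $K_m$ would have $r=\infty$.

Choose uniformly bounded primitives $b_K$, and extend them by zero to maps $G^k\to E$. By the Banach–Alaoglu and Tychonoff theorems, a subnet of $(b_K)_{K\in\mathcal K}$ converges pointwise in the weak-\* topology to a bounded map $b\colon G^k\to E$. Each instance of equivariance, or of the equation $\delta b=c$, involves only finitely many elements of $G$. It therefore holds for $b_K$ whenever $K$ is large enough, and it passes to the limit. Thus $b\in C^{k-1}(G;E)$ and $\delta b=c$.

This completes the proof of Theorem B, and hence of Theorem A. ∎
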